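\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[british]{babel}
\usepackage{enumerate}
\usepackage{stmaryrd}
\usepackage{booktabs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\gM}{\mathfrak{M}}
\newcommand{\gK}{\mathfrak{K}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\IQC}{\mathrm{IQC}}
\newcommand{\CDom}{\mathrm{CD}}
\newcommand{\WEM}{\mathrm{WEM}}
\newcommand{\DNS}{\mathrm{DNS}}
\newcommand{\Dir}{\mathrm{Dir}}
\newcommand{\Dec}{\mathrm{Dec}}
\newcommand{\supp}{\mathrm{supp}}
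\newcommand{\sem}[1]{\llbracket #1 \rrbracket}
\newcommand{\conc}{{}^\frown}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[The first-order calculus of problems]{Completeness theorems for the first-order calculus of problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Skvortsova showed that a factor of the Medvedev lattice captures intuitionistic propositional logic. Kuyper extended Medvedev's semantics by uniform quantifiers in search of a first-order version of her theorem. We prove such a version for problems whose solutions are arithmetical: with Kuyper's connectives and quantifiers, a single factor has exactly intuitionistic first-order logic as its theory. We also determine the first-order logic of the full Muchnik lattice. For the Muchnik topos it is the logic of the weak excluded middle. For the Muchnik hyperdoctrine it is the logic of directed Kripke frames with constant domain, for which the expected axioms have been known to be incomplete since 1989. We axiomatise this logic using one additional rule, and we show that it cannot be axiomatised by schemata in finitely many variables.
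\end{abstract}

\maketitle

\section{Introduction}

Kolmogorov \cite{kolmogorov} proposed to read intuitionistic formulas as problems and the connectives as operations on problems. Medvedev \cite{medvedev} and Muchnik \cite{muchnik} made this precise by identifying a problem with its set of solutions in Baire space. One problem reduces to another if solutions of the second compute solutions of the first, uniformly for Medvedev and not necessarily uniformly for Muchnik.

There are two basic questions about such a semantics: what is its logic, and can it be made to give exactly intuitionistic logic? For propositional logic both have been answered. The logic of either lattice is that of the weak excluded middle, see \cite{hinman}. If falsity is interpreted by a suitable problem $\A$ instead of the empty one, that is, if we pass to a factor, we obtain intuitionistic propositional logic. This is due to Skvortsova \cite{skvortsova} for the Medvedev lattice and to Sorbi and Terwijn \cite{sorbi-terwijn} for the Muchnik lattice. Kuyper \cite{kuyper-muchnik,kuyper-medvedev} found more natural factors, and Ganchev, Shafer, Slaman, Sorbi and Soskova \cite{gssss} recently treated problems with partial solutions.

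In this paper we consider the two questions for first-order logic. Kuyper \cite{kuyper} introduced the \emph{hyperdoctrine of mass problems}, in which a solution of $\forall x\,\phi(x)$ has to solve $\phi(n)$ uniformly in $n$, as Kolmogorov intended. He looked for intervals of it whose theory is intuitionistic first-order logic $\IQC$, and he showed that Kripke models without infinite ascending chains can be represented in intervals. These models do not suffice, since they all satisfy the double negation shift. We show that the chain condition disappears if solutions are required to be arithmetical. The reducibility and the clauses for the connectives and quantifiers remain the same.

\begin{thm}\label{thm-A}
The hyperdoctrine of mass problems with arithmetical solutions has a factor whose theory is exactly $\IQC$. A single structure in this factor refutes all unprovable sentences. Moreover, every consistent arithmetically definable theory is the theory of a structure in some interval.
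\end{thm}

The arithmetical functions can be replaced by any countable Turing ideal closed under the jump. Some restriction on the solutions is essential to our proof, and we make no such claim for Kuyper's intervals over the whole Baire space. Completeness theorems for other realisability-like semantics go back to L\"auchli \cite{lauchli}, who used permutation-invariant functionals. In contrast, the predicate logic of Kleene's realisability is not even arithmetical, by Plisko \cite{plisko}.

For Muchnik reducibility no restriction on solutions is needed. There are two first-order semantics in the literature: the Muchnik topos of Basu and Simpson \cite{basu-simpson}, and the hyperdoctrine obtained from the completeness of the Muchnik lattice \cite[Remark 2.4]{kuyper}, which we call the \emph{Muchnik hyperdoctrine}. We determine the logic of both. Consider the schemata
\begin{align*}
\WEM:&\quad \neg\phi\vee\neg\neg\phi,\\
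\CDom:&\quad \forall x(\phi\vee\psi)\to\forall x\,\phi\vee\psi\qquad(x\text{ not free in }\psi),\\
\DNS:&\quad \forall x\neg\neg\phi\to\neg\neg\forall x\,\phi.
\end{align*}

\begin{thm}\label{thm-B}\leavevmode
\begin{enumerate}[\rm (i)]
\item The first-order logic of the Muchnik topos is $\IQC+\WEM$.
\item The theory of the Muchnik hyperdoctrine is the logic $\Dir$ of directed Kripke frames with constant domain.
\item $\Dir$ is axiomatised by $\IQC+\CDom+\WEM$ and the rule $(N)$ of Definition \ref{def-rule}.
\item $\Dir$ cannot be axiomatised over $\IQC+\CDom$ by schemata with a bounded number of individual variables. In particular, it is not finitely axiomatisable.
\end{enumerate}
\end{thm}

The logic $\Dir$ has a history of its own. Corsi and Ghilardi \cite{corsi-ghilardi} proved that $\IQC+\WEM$ is complete for directed frames with increasing domains. One would therefore expect $\Dir$ to be $\IQC+\CDom+\WEM$, but Ghilardi \cite{ghilardi} and Shehtman and Skvortsov \cite{shehtman-skvortsov} showed that this system is Kripke incomplete; see Cresswell \cite{cresswell} for the modal counterpart. To our knowledge it has remained open how to complete the system, and whether finitely many schemata suffice. Parts (iii) and (iv) answer these questions.

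In section \ref{sec-ideal} we describe the hyperdoctrine of mass problems in a Turing ideal, and in section \ref{sec-factor} we prove Theorem \ref{thm-A}. In section \ref{sec-muchnik} we characterise the theories of Muchnik structures, which gives the first two parts of Theorem \ref{thm-B}. There we also show that the problem of producing a function which is not low yields a Muchnik factor capturing $\IQC$. Parts (iii) and (iv) are proved in sections \ref{sec-rule} and \ref{sec-variables}.

Throughout, languages are countable, relational and without equality, as is usual for intermediate predicate logics. (With function symbols and equality, Tennenbaum's theorem obstructs completeness for uniform reducibility, see \cite[Theorem 6.5]{kuyper}.) A \emph{theory} is a set of sentences closed under derivability in $\IQC$. Domains of Kripke models are non-empty, and the theory of a Kripke model consists of the sentences forced at all nodes. An \emph{upset} is an upwards closed set. For upsets $U,V$ we write $U\Rightarrow V$ for the set of nodes $t$ such that every $k\geq t$ in $U$ is in $V$. We write $f^{[b]}$ for the $b$th column of $f\in\omega^\omega$, $\Phi_e$ for the $e$th Turing functional and $\cont$ for $2^{\aleph_0}$. Background can be found in Odifreddi \cite{odifreddi} and in Troelstra and van Dalen \cite{tvd}.

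\section{Mass problems in a Turing ideal}\label{sec-ideal}

A \emph{Turing ideal} is a non-empty set $\I\subseteq\omega^\omega$ closed under $\oplus$ and downwards closed under $\leq_T$. It is a \emph{jump ideal} if it is also closed under the Turing jump. The least jump ideal consists of the arithmetical functions.

Fix a Turing ideal $\I$. A \emph{problem} is a subset of $\I$. We write $\X\leq\Y$ for Medvedev reducibility: some Turing functional maps every member of $\Y$ to a member of $\X$. Reductions between families of problems are \emph{uniform} if an index of the functional can be computed from the parameters. We use the operations
\begin{align*}
\X\oplus\Y&=\{f\oplus g\mid f\in\X,\ g\in\Y\},\\
\X\otimes\Y&=0\conc\X\cup1\conc\Y,\\
\X\to\Y&=\{e\conc g\in\I\mid\forall f\in\X\ (\Phi_e(f\oplus g)\in\Y)\},\\
\textstyle\sum_b\X_b&=\textstyle\bigcup_{b\in\omega}b\conc\X_b,\\
\textstyle\prod_b\X_b&=\{f\in\I\mid\forall b\in\omega\ (f^{[b]}\in\X_b)\}.
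\end{align*}
The next two definitions spell out the semantics of \cite[Definition 5.5 and Theorem 5.6]{kuyper} for the universe $\omega$, with $\I$ in place of $\omega^\omega$.

\begin{defi}
An \emph{interval over $\I$} consists of problems $\A$, $\B_{-1}$ and $\B_a$ for $a\in\omega$, such that $\B_{-1}\leq\B_a\leq\A$ uniformly in $a$, $\A\not\leq\B_a$ for all $a$, and $\B_0\equiv\B_{-1}$. It is a \emph{factor} if $\B_{-1}$ has a computable member. For $\vec a=(a_1,\dots,a_n)$ we let $\B_{\vec a}=\B_{-1}\oplus\B_{a_1}\oplus\dots\oplus\B_{a_n}$.
\end{defi}

We call $\B_a$ the \emph{existence problem} of $a$. We have added the condition $\B_0\equiv\B_{-1}$ to make the universe inhabited.

\begin{defi}
A \emph{structure} in an interval assigns to each relation symbol $R$ problems $\sem{R}_{\vec a}$ with $\B_{\vec a}\leq\sem{R}_{\vec a}\leq\A$, uniformly in $\vec a$. For formulas whose free variables are among $\vec x$ we define
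\begin{align*}
\sem{R(x_{i_1},\dots,x_{i_k})}_{\vec a}&=\sem{R}_{(a_{i_1},\dots,a_{i_k})}\oplus\B_{\vec a},\\
\sem{\bot}_{\vec a}&=\A,\\
\sem{\phi\wedge\psi}_{\vec a}&=\sem{\phi}_{\vec a}\oplus\sem{\psi}_{\vec a},\\
\sem{\phi\vee\psi}_{\vec a}&=\sem{\phi}_{\vec a}\otimes\sem{\psi}_{\vec a},\\
\sem{\phi\to\psi}_{\vec a}&=(\sem{\phi}_{\vec a}\to\sem{\psi}_{\vec a})\oplus\B_{\vec a},\\
\sem{\exists y\,\phi}_{\vec a}&=\textstyle\sum_b\sem{\phi}_{\vec a b},\\
\sem{\forall y\,\phi}_{\vec a}&=\big(\textstyle\prod_b(\B_{\vec a b}\to\sem{\phi}_{\vec a b})\big)\oplus\B_{\vec a}.
\end{align*}
A sentence $\phi$ \emph{holds} if $\sem{\phi}\equiv\B_{-1}$. The \emph{theory} of a structure is the set of sentences which hold in it. The theory of an interval is the intersection of the theories of its structures.
\end{defi}

This semantics is sound for $\IQC$. Indeed, the proof in \cite[sections 3--5]{kuyper} that intervals are first-order hyperdoctrines only forms finite joins of solutions and applies Turing functionals to them, so it applies to every Turing ideal. Note that the map $\X\mapsto\X\cap\I$ preserves uniform reductions and commutes with $\oplus$, $\otimes$, $\sum$ and $\prod$. In particular, the degrees of subsets of $\I$ form both a sublattice and a lattice quotient of the Medvedev lattice.

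\section{A factor capturing IQC}\label{sec-factor}

We will represent nodes of a Kripke frame by labels attached to solutions. Following \cite[Theorem 7.4]{kuyper}, which builds on \cite{skvortsova}, we let incomparable labels represent falsity and we extract labels from a functional by running it on finite strings. The new ingredient is that each function is entitled to only finitely many labels, even when it codes infinitely many solutions.

\begin{lem}\label{lem-support}
Let $\I$ be a countable jump ideal and let $h\in\I$. Then we can assign a finite set $\supp(f)\subseteq\omega$ to every $f\in\I$ in such a way that:
\begin{enumerate}[\rm (i)]
\item $\supp(h)=\emptyset$;
\item if $f\leq_T g_0\oplus g_1$, then $\supp(f)\subseteq\supp(g_0)\cup\supp(g_1)$;
\item for all $k\neq m$ there is a $w\in\I$ with $k\in\supp(w)$ and $m\notin\supp(w)$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose $c_0,c_1,\dots\in\I$ such that $c_0=h$, $c_k''\leq_T c_{k+1}$, and every member of $\I$ is computable from some $c_k$. By the relativised proof of Friedberg's jump inversion theorem there is a $w_k$ which is 1-generic relative to $c_k$ and satisfies $w_k\oplus c_k'\equiv_T c_k''$. Let $\J_k\subseteq\I$ be the Turing ideal generated by $c_k',w_{k+1},w_{k+2},\dots$, and let
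\[\supp(f)=\{k\mid f\notin\J_k\}.\]
This set is finite because $f\leq_T c_k$ for almost all $k$. Conditions (i) and (ii) are immediate.

We claim that $c_k''\notin\J_k$. Recall that if $w$ is 1-generic relative to $c$, and $a,z\leq_T c$, then $z\leq_T a\oplus w$ implies $z\leq_T a$. For $j>k$, both $c_k''$ and $c_k'\oplus w_{k+1}\oplus\dots\oplus w_{j-1}$ are computable from $c_j$. By induction on $j$ it follows that $c_k''\not\leq_T c_k'\oplus w_{k+1}\oplus\dots\oplus w_j$, which proves the claim.

For (iii) we need a member of $\J_m\setminus\J_k$. If $m>k$, take $c_k''$. If $m<k$, take $w_k$, which is not in $\J_k$ because $w_k\oplus c_k'$ computes $c_k''$.
\end{proof}

Fix $\I$, $h$ and $\supp$ as in the lemma, and let $W$ be an $h$-computable partial order on a subset of $\omega$. We identify finite sets with their codes.

\begin{defi}
A finite set $E\subseteq W$ \emph{secures} an upset $Y\subseteq W$ if $E$ meets $Y$ or $E$ is not a chain. Let
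\[\alpha(Y)=\{E\conc(g\oplus h)\mid g\in\I,\ E\subseteq W\cap\supp(g),\ E\text{ secures }Y\}.\]
We call $E$ the \emph{label} of the solution $E\conc(g\oplus h)$.
\end{defi}

Securing is preserved when $E$ or $Y$ is enlarged, and a chain secures $Y$ exactly when it has a greatest element and this element is in $Y$. We will use two further observations. If $f\in\I$ computes a member of $\alpha(Y)$, then the label of that member is contained in $\supp(f)$. Conversely, to compute a member of $\alpha(Y)$ from $f$ and $h$ it suffices to find a set $E\subseteq W\cap\supp(f)$ securing $Y$, since we can then output $E\conc(f\oplus h)$.

\begin{lem}\label{lem-probe}
Let $U,V$ be upsets, let $e\conc g\in\alpha(U)\to\alpha(V)$ and let $k\in U$. Uniformly from $e$, $g$, $h$ and $k$ we can compute a set $E_k\subseteq\supp(g)\cup\{k\}$ which secures $V$. In particular, $\alpha(V)\leq\alpha(U)$ if and only if $U\subseteq V$.
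\end{lem}
\begin{proof}
For every $w\in\I$ with $k\in\supp(w)$ we have $\{k\}\conc(w\oplus h)\in\alpha(U)$, and therefore
\[\Psi(w):=\Phi_e\big((\{k\}\conc(w\oplus h))\oplus g\big)\in\alpha(V).\]
Since such $w$ exist, a search finds a finite string $\sigma$ with $\Psi(\sigma)(0){\downarrow}$. Let $E_k$ be this value. For each $m\neq k$, choose $w$ as in Lemma \ref{lem-support}(iii). Then $\sigma\conc w$ has the same support as $w$, so $\Psi(\sigma\conc w)$ is a member of $\alpha(V)$ with label $E_k$. Thus $E_k$ secures $V$ and $E_k\subseteq\supp(w)\cup\supp(g)$. In particular, $m\in E_k$ implies $m\in\supp(g)$.

If $\alpha(V)\leq\alpha(U)$, we can take $g$ computable. Then $E_k\subseteq\{k\}$, so $k\in V$. Conversely, $U\subseteq V$ implies $\alpha(U)\subseteq\alpha(V)$.
\end{proof}

\begin{prop}\label{prop-alpha}
The following equivalences hold whenever all upsets occurring in them are uniformly $h$-computable, and they are uniform in indices for these upsets.
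\begin{enumerate}[\rm (i)]
\item $\alpha(U)\oplus\alpha(V)\equiv\alpha(U\cap V)$ and $\prod_b\alpha(Y_b)\equiv\alpha(\bigcap_bY_b)$.
\item $\alpha(U)\otimes\alpha(V)\equiv\alpha(U\cup V)$ and $\sum_b\alpha(Y_b)\equiv\alpha(\bigcup_bY_b)$.
\item $(\alpha(U)\to\alpha(V))\oplus\alpha(Z)\equiv\alpha((U\Rightarrow V)\cap Z)$.
\end{enumerate}
\end{prop}
\begin{proof}
A solution of either side of any of these equivalences uniformly computes $h$. In (i) and (ii) we treat the infinitary operations; the binary ones are handled in the same way.

(i) A member of $\alpha(\bigcap_bY_b)$ belongs to each $\alpha(Y_b)$, so we can copy it into every column. Conversely, let $f\in\prod_b\alpha(Y_b)$ and let $E^*$ be the union of the labels of its columns. Since $f\in\I$, the set $E^*\subseteq\supp(f)$ is finite. It secures every $Y_b$. If it is a chain, its greatest element therefore lies in every $Y_b$. So in any case $E^*$ secures $\bigcap_bY_b$. We enumerate $E^*$ until the part enumerated so far secures $\bigcap_bY_b$, and use that part as our label.

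(ii) In one direction we delete the first entry. In the other, let $f\in\alpha(\bigcup_bY_b)$. Its label secures some $Y_b$, so we search for such a $b$ and output $b\conc f$.

(iii) Let $Y=(U\Rightarrow V)\cap Z$. By (i) we have $\alpha(U)\oplus\alpha(Y)\equiv\alpha(U\cap Y)\geq\alpha(V)$, so $\alpha(Y)\geq\alpha(U)\to\alpha(V)$. Also $\alpha(Y)\geq\alpha(Z)$.

Conversely, let $f=(e\conc g)\oplus z$ solve the left-hand side, and let $E$ be the label of $z$. With $E_k$ as in Lemma \ref{lem-probe}, put
\[E^*=E\cup\bigcup_{k\in U}(E_k\setminus\{k\}).\]
Then $E^*\subseteq\supp(f)$, so $E^*$ is finite, and we can enumerate it uniformly from $f$. As in (i), it is enough to show that $E^*$ secures $Y$. Suppose not. Then $E^*$ is a chain, and its greatest element $t$ is in $Z$ because $E$ secures $Z$. Since $t\notin Y$, there is a $k\geq t$ in $U\setminus V$. Now $E_k\subseteq E^*\cup\{k\}$ is a chain of nodes below or equal to $k$, so it does not meet $V$. This contradicts the fact that $E_k$ secures $V$.
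\end{proof}

We can now represent Kripke models without any condition on their chains.

\begin{thm}\label{thm-represent}
Let $\I$ be a countable jump ideal. Let $\gK$ be a Kripke model whose nodes are natural numbers, such that the union of its domains is $\omega$ and every domain contains $0$. Suppose that some member of $\I$ computes the frame, the domains and the forcing relation of $\gK$. Then the theory of $\gK$ is the theory of a structure in an interval over $\I$.
\end{thm}
\begin{proof}
Let $h\in\I$ be the jump of such a member, let $W$ be the frame and let $\alpha$ be as above. Write $Z_{\vec a}$ for the set of nodes whose domain contains $\vec a$, and $Y_{\phi,\vec a}$ for the set of nodes in $Z_{\vec a}$ which force $\phi(\vec a)$. Define
\[\A=\alpha(\emptyset),\quad\B_{-1}=\alpha(W),\quad\B_a=\alpha(Z_a),\quad\sem{R}_{\vec a}=\alpha(Y_{R,\vec a}).\]
By Proposition \ref{prop-alpha}(i) we have $\B_{\vec a}\equiv\alpha(Z_{\vec a})$ uniformly. Since $\alpha$ preserves inclusions, and $\A\not\leq\B_a$ by Lemma \ref{lem-probe}, we have defined an interval and a structure in it.

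We show by induction on $\phi$ that $\sem{\phi}_{\vec a}\equiv\alpha(Y_{\phi,\vec a})$, uniformly in $\vec a$. For atomic formulas, the connectives and the existential quantifier this follows directly from Proposition \ref{prop-alpha}. For the universal quantifier, note that the sets $Z_{\vec ab}\Rightarrow Y_{\phi,\vec ab}$ are uniformly $h$-computable by the choice of $h$. Hence
\begin{align*}
\sem{\forall y\,\phi}_{\vec a}
&\equiv\textstyle\prod_b\big((\alpha(Z_{\vec ab})\to\alpha(Y_{\phi,\vec ab}))\oplus\alpha(Z_{\vec a})\big)\\
&\equiv\textstyle\prod_b\alpha\big((Z_{\vec ab}\Rightarrow Y_{\phi,\vec ab})\cap Z_{\vec a}\big)
\equiv\alpha(Y_{\forall y\phi,\vec a}).
\end{align*}
So a sentence $\phi$ holds if and only if $\alpha(Y_\phi)\equiv\alpha(W)$. By Lemma \ref{lem-probe} this means that every node forces $\phi$.
\end{proof}

Theorem \ref{thm-A} is the case of the next result in which $\I$ consists of the arithmetical functions.

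\begin{thm}\label{thm-iqc}
Let $\I$ be a countable jump ideal.
\begin{enumerate}[\rm (i)]
\item Every consistent theory $T$ whose characteristic function is in $\I$ is the theory of a structure in an interval over $\I$.
\item There is a factor over $\I$ which, for every language, contains a structure with theory $\IQC$.
\end{enumerate}
\end{thm}
\begin{proof}
(i) We use the usual Henkin construction, see \cite[Chapter 2]{tvd}. The nodes are the non-empty finite strings of numbers, and each level introduces infinitely many new constants. The nodes of length one carry saturated extensions of $T$, chosen so that each sentence outside $T$ is omitted by one of them. The immediate successors of a node carry saturated extensions of its theory which witness the implications and universal sentences missing from that theory. This construction is arithmetical in $T$, and a node forces exactly the sentences it carries. Number the constants so that $0$ belongs to the first level, and apply Theorem \ref{thm-represent}.

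(ii) By taking reducts, it suffices to consider the language with infinitely many relation symbols of every arity. By (i) there is a structure $\gM$ with theory $\IQC$ in some interval. Write $\B=\B_{-1}$. Define a factor by keeping $\A$ and putting $\B'_{-1}=\B'_0=\I$ and $\B'_a=\B_a$ for $a>0$. Then $\B'_{\vec a}\oplus\B\equiv\B_{\vec a}$ uniformly, so the problems $\sem{R}_{\vec a}$ also form a structure $\gM'$ in this factor.

Up to uniform equivalence, the map $\X\mapsto\X\oplus\B$ fixes $\A$ and the problems $\sem{R}_{\vec a}$, and it commutes with $\oplus$, $\otimes$, $\sum$ and $\prod$. Furthermore,
\[(\X\to\Y)\oplus\B\equiv((\X\oplus\B)\to(\Y\oplus\B))\oplus\B.\]
By induction we obtain $\sem{\phi}^{\gM'}_{\vec a}\oplus\B\equiv\sem{\phi}^{\gM}_{\vec a}$, uniformly in $\vec a$. So every sentence which holds in $\gM'$ holds in $\gM$, and is therefore in $\IQC$. The converse is soundness.
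\end{proof}

\section{Theory of the Muchnik hyperdoctrine}\label{sec-muchnik}

From now on solutions are arbitrary functions and reductions are non-uniform. Let $\D$ be the partial order of the Turing degrees. A Muchnik degree can be identified with an upset of $\D$, namely the set of degrees computing a solution. Conjunction and universal quantification then become intersection, disjunction and existential quantification become union, and implication becomes $\Rightarrow$.

Thus, a structure in the Muchnik hyperdoctrine with non-empty universe $M$ is the same as a Kripke model on $\D$ with constant domain $M$. If we give the elements existence problems, one of which is trivial, we obtain the Kripke models on $\D$ with increasing domains. These are special cases of inhabited structures in the Muchnik topos, which is equivalent to the category of functors from $\D$ to sets. Finally, passing to the factor by an upset $\A$ replaces the frame $\D$ by $\D\setminus\A$.

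The frame $\D$ has a least element and is directed: any two nodes have an upper bound. We show that first-order theories detect nothing else.

\begin{thm}\label{thm-directed}
Let $\gK$ be a rooted directed Kripke model. There is a Kripke model on $\D$ with at most $\cont$ elements which has the same theory as $\gK$. If $\gK$ has constant domain, then so does this model. If $\gK$ is countable and has a greatest node, then countably many elements suffice.
\end{thm}
\begin{proof}
Regard $\gK$ as a classical two-sorted structure of nodes and elements. Forcing of a fixed formula is first-order definable, so we may replace $\gK$ by a $\cont^+$-saturated elementary extension. Then every set of at most $\cont$ nodes has an upper bound. If $\gK$ has a greatest node, this is already true and we leave $\gK$ unchanged. Write $M_w$ for the domain at $w$.

We first prove an extension property. Let $J$ be an ideal of $\D$ of size less than $\cont$, and let $F$ be an order-preserving map from $J$ to the nodes of $\gK$. Let $d\in J$, let $w\geq F(d)$ and let $x\in\D$. We claim that there is an $e>d$ such that $F$ extends to an order-preserving map on the ideal generated by $J\cup\{e,x\}$ with $F(e)=w$.

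There are $\cont$ minimal covers of $d$, and any two of them have infimum $d$. Each $y\in J$ with $y\not\leq d$ is therefore below at most one of them. So we can choose $e>d$ such that every member of $J$ below $e$ is below $d$. In particular, $e\notin J$. Let $u$ be an upper bound of $F[J]\cup\{w\}$. Send a new degree to $w$ if it is below $e$, and to $u$ otherwise. To see that this preserves the order, let $y\leq y'$. If $y'\in J$, then $y\in J$. If $y'$ is new and below $e$, then either $y$ is new and is sent to $w$, or $y\leq d$ and $F(y)\leq w$. In the remaining case $y'$ is sent to $u$. This proves the claim.

We now build an order-preserving map $F$ on $\D$ and a set $N$ of elements by a recursion of length $\cont$. Initially $F$ sends the least degree to the root, and $N$ consists of one element of the domain of the root. For every $d\in\D$ and every sentence $\theta$ with parameters in $N\cap M_{F(d)}$ we meet the following requirements.
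\begin{itemize}
\item If $\theta=\exists y\,\phi(y)$ is forced at $F(d)$, then $N$ contains a witness at $F(d)$.
\item If $\theta=\phi\to\psi$ is not forced at $F(d)$, then for some $e\geq d$ the node $F(e)$ forces $\phi$ but not $\psi$.
\item If $\theta=\forall y\,\phi(y)$ is not forced at $F(d)$, then for some $e\geq d$ and $b\in N\cap M_{F(e)}$ the node $F(e)$ does not force $\phi(b)$.
\end{itemize}
Name the elements of $N$ by the stages at which they enter, and list the $\cont$ possible requirements so that each occurs cofinally often. At each stage the claim lets us add the next degree to the domain of $F$, and also meet the listed requirement if its data are already defined. This adds at most one element to $N$. At limits we take unions. The domain of $F$ at stage $\xi$ has size at most $|\xi|+\aleph_0<\cont$, so the claim remains applicable.

Give $d$ the domain $N\cap M_{F(d)}$ and the atomic facts of $F(d)$. By induction on formulas, $d$ and $F(d)$ force the same sentences with parameters in this domain. In particular, the two roots force the same sentences.
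\end{proof}

\begin{cor}\label{cor-logics}\leavevmode
\begin{enumerate}[\rm (i)]
\item The first-order logic of the Muchnik topos, and that of Muchnik structures with existence problems, is $\IQC+\WEM$.
\item The theory of the Muchnik hyperdoctrine is $\Dir$, also if only the universe $\omega^\omega$ is allowed.
\item If only the universe $\omega$ is allowed, the theory is $\IQC+\CDom+\WEM+\DNS$.
\end{enumerate}
\end{cor}
\begin{proof}
(i) The schema $\WEM$ is valid in the topos because $\D$ is directed. By Corsi and Ghilardi \cite{corsi-ghilardi}, every sentence outside $\IQC+\WEM$ fails in a directed Kripke model. Pass to a rooted submodel and apply Theorem \ref{thm-directed}.

(ii) This follows from Theorem \ref{thm-directed}. Since we do not have equality, a universe can be enlarged by duplicating elements.

(iii) Here $\DNS$ is valid because every countable set of degrees has an upper bound. Conversely, let $\chi$ be underivable. By the strong completeness of $\IQC+\CDom$ for constant domains \cite{gornemann}, there is a countable constant domain model whose root $r$ forces all instances of $\WEM$ and $\DNS$ but not $\chi$. Define a classical structure on the same domain by making $R(\vec a)$ true if $r\Vdash\neg\neg R(\vec a)$. By induction, it satisfies $\phi(\vec a)$ if and only if $r\Vdash\neg\neg\phi(\vec a)$. Here we use that $r$ forces either $\neg\phi(\vec a)$ or $\neg\neg\phi(\vec a)$, and for the universal quantifier we also use $\DNS$. In particular, this structure satisfies everything forced at any node. So we can add it as a greatest node without changing the forcing relation at the old nodes. Now apply the last part of Theorem \ref{thm-directed}.
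\end{proof}

Next, let us consider factors. Kuyper \cite{kuyper-muchnik} proved that the low degrees form a \emph{splitting class}: if $d$ is low and $S$ is a finite set of low degrees, none of them below or equal to $d$, then there is a low $e>d$ whose join with any member of $S$ is not low. He deduced that the corresponding factor captures intuitionistic propositional logic. His argument adapts to infinite frames.

\begin{prop}\label{prop-low}
Consider the Muchnik factor given by the functions which are not low. Its theory is $\IQC$ if existence problems are allowed, and $\IQC+\CDom$ if they are not.
\end{prop}
\begin{proof}
These logics are sound and complete for countable rooted Kripke models with increasing and with constant domains respectively. So let $W$ be a countable rooted poset. It suffices to find a p-morphism $F$ from the low degrees onto $W$, because pulling a model back along $F$ preserves forcing.

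Let $d_0,d_1,\dots$ list the low degrees. We mark degrees with nodes of $W$, starting by marking the least degree with the root. At every stage the finitely many marked degrees below any low $d$ will form a chain with non-decreasing marks. Let $F_s(d)$ be the greatest of these marks at stage $s$. At stage $s$ we consider a pair $(d,w)$, in such a way that every pair is considered infinitely often. If $w\geq F_s(d)$, let $S$ consist of those $b\not\leq d$ which are marked or are among $d_0,\dots,d_s$. Choose $e>d$ by the splitting property and mark it with $w$.

If a low degree is above $e$, then all previously marked degrees below it are below $d$. So the chain condition is preserved. Also, $e\not\leq d_i$ for $i\leq s$, so $F(d)=\lim_sF_s(d)$ exists. This map preserves the order, and for every $w\geq F(d)$ there is an $e\geq d$ with $F(e)=w$. Indeed, some $e>d$ is marked with $w$ at some stage, and no degree marked later is below $e$.
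\end{proof}

\section{Directed frames with constant domain}\label{sec-rule}

It remains to describe $\Dir$. The schema $\WEM$ says that two consistent formulas are jointly consistent, whereas directedness concerns two nodes, each of which forces infinitely many formulas. We bridge this gap with a rule which gives a name to a node. Rules with fresh propositional letters have been used for related purposes by Gabbay \cite{gabbay} and by Takeuti and Titani \cite{takeuti-titani}.

\begin{defi}\label{def-rule}
For propositional letters $c,e$ and a finite set $\Theta$ of formulas, let $\Dec_\Theta(c,e)$ be the conjunction of the universal closures of
\[(c\to\theta)\vee(\theta\to e)\qquad(\theta\in\Theta).\]
The rule $(N)$ is
\[\frac{\gamma\wedge(c\to\phi)\wedge(\psi\to e)\wedge\Dec_\Theta(c,e)\ \to\ \chi\vee(c\to e)}{\gamma\ \to\ \chi\vee(\phi\to\psi)},\]
where $c$ and $e$ are distinct and occur neither in the conclusion nor in $\Theta$.
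\end{defi}

\begin{thm}\label{thm-rule}
A sentence is in $\Dir$ if and only if it is derivable in $\IQC+\CDom+\WEM$ with the rule $(N)$.
\end{thm}
\begin{proof}
For soundness only the rule needs attention. Suppose that, under some assignment, a node $w$ forces $\gamma$ but neither $\chi$ nor $\phi\to\psi$. Choose $u\geq w$ which forces $\phi$ but not $\psi$. Make $c$ true exactly at the nodes $v\geq u$, and make $e$ true exactly at the nodes $v\not\leq u$. If $u$ forces $\theta(\vec a)$, then $c\to\theta(\vec a)$ holds everywhere. If it does not, then $\theta(\vec a)\to e$ holds everywhere. Since $u$ forces $c$ but not $e$, the premise of the rule fails at $w$.

For completeness, let $\chi_0$ be an underivable sentence and let $\Theta$ be the set of its subformulas. Add infinitely many propositional letters, and an infinite countable set $M$ of new variables which are never bound. We consider formulas whose free variables are in $M$. Call a pair $(\Gamma,\Delta)$ of sets of formulas \emph{consistent} if $\bigwedge\Gamma_0\to\bigvee\Delta_0$ is underivable for all finite $\Gamma_0\subseteq\Gamma$ and $\Delta_0\subseteq\Delta$. A finite consistent pair can be consistently extended in each of the following ways.
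\begin{enumerate}[\rm (a)]
\item Any given formula can be added to one of the two sides.
\item If $\forall x\,\phi(x)\in\Delta$, we can add $\phi(a)$ to $\Delta$ for a fresh $a\in M$. This uses generalisation and $\CDom$.
\item If $\phi\to\psi\in\Delta$, then for fresh $c,e$ we can add $c\to\phi$, $\psi\to e$ and $\Dec_\Theta(c,e)$ to $\Gamma$, and $c\to e$ to $\Delta$. This uses $(N)$.
\end{enumerate}
Starting from $(\emptyset,\{\chi_0\})$, in $\omega$ steps we obtain a consistent partition $(\Gamma,\Delta)$ of all formulas which has witnesses for every instance of (b) and (c). Then $\Gamma$ contains the derivable formulas, is closed under modus ponens, and contains a disjunct of each of its disjunctions. A universal formula is in $\Gamma$ if and only if all its instances are.

A \emph{name} is a pair $u=(c,e)$ of letters with $\Dec_\Theta(c,e)\in\Gamma$ and $c\to e\in\Delta$. Let $\Theta^*$ be the set of instances of members of $\Theta$ with parameters from $M$. For $\theta\in\Theta^*$, exactly one of $c\to\theta$ and $\theta\to e$ is in $\Gamma$. So we can define
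\[T_u=\{\theta\in\Theta^*\mid c\to\theta\in\Gamma\}=\{\theta\in\Theta^*\mid\theta\to e\notin\Gamma\}.\]
Consider the Kripke model with constant domain $M$ whose nodes are the sets $T_u$, ordered by inclusion, and in which a node forces the atomic formulas it contains.

We claim that $T_u$ forces $\theta\in\Theta^*$ if and only if $\theta\in T_u$. The first description of $T_u$ gives the induction steps for $\wedge$ and $\forall$, because $c\to\forall x\,\phi$ is equivalent to $\forall x(c\to\phi)$. The second gives those for $\bot$, $\vee$ and $\exists$, because $\exists x\,\phi\to e$ is equivalent to $\forall x(\phi\to e)$. For implication, if $\phi\to\psi\in T_u\subseteq T_v$ and $\phi\in T_v$, then $\psi\in T_v$. If $\phi\to\psi\notin T_u$, then $c\wedge\phi\to\psi\in\Delta$. By (c) there is a name $v=(c',e')$ such that $c'\to c\wedge\phi$ and $\psi\to e'$ are in $\Gamma$. Then $T_u\subseteq T_v$, $\phi\in T_v$ and $\psi\notin T_v$. This proves the claim.

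To see that the frame is directed, let $(c,e)$ and $(c',e')$ be names. Then $\neg c$ and $\neg c'$ are not in $\Gamma$, so $\neg\neg c$ and $\neg\neg c'$ are in $\Gamma$ by $\WEM$. Hence $c\wedge c'\to\bot\in\Delta$. By (c) there is a name $(c'',e'')$ with $c''\to c\wedge c'\in\Gamma$, and its node is an upper bound. Finally, applying (c) to $\top\to\chi_0$ gives a node which does not force $\chi_0$.
\end{proof}

\section{Axioms in finitely many variables}\label{sec-variables}

We conclude by showing that the rule cannot be replaced by finitely many schemata. For $m\geq1$ and $\vec x=(x_1,\dots,x_m)$, let $\delta_m$ be the sentence
\[\neg\forall\vec x\,P(\vec x)\wedge\forall\vec x\,\big((p\to q\vee P(\vec x))\vee(q\to p\vee P(\vec x))\big)\ \to\ (p\to q)\vee(q\to p).\]
Then $\delta_m\in\Dir$. Indeed, suppose that a node forces the antecedent but not the consequent. Above it there are nodes $u_1$, forcing $p$ but not $q$, and $u_2$, forcing $q$ but not $p$. Every tuple satisfies $P$ at $u_1$ or at $u_2$. So an upper bound of $u_1$ and $u_2$ forces $\forall\vec x\,P(\vec x)$, a contradiction.

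As usual, a \emph{substitution instance} of a formula is obtained by replacing its relation symbols by formulas, avoiding capture of variables. The substituted formulas may contain any number of further free and bound variables.

\begin{thm}\label{thm-variables}
The sentence $\delta_m$ is not derivable in $\IQC+\CDom$ from the substitution instances of those members of $\Dir$ which contain fewer than $m$ distinct individual variables.
\end{thm}
\begin{proof}
We construct a constant domain model $\gK$ for the language $\{P,p,q\}$ which refutes $\delta_m$ and forces all these instances. This is enough, since any other relation symbols in a derivation can be replaced by $\bot$. As in the presheaf models of \cite{ghilardi}, symmetry will limit what formulas can express.

Write $[S]^m$ for the set of $m$-element subsets of $S$. For an infinite $S\subseteq\omega$, call $X\subseteq[\omega]^m$ \emph{generic on $S$} if $(S,X\cap[S]^m)$ is the countable random $m$-uniform hypergraph, that is, if every one-point extension of a finite induced subhypergraph is realised by infinitely many points. This property is preserved when we complement $X$, change finitely many members of $X$, or remove finitely many points from $S$.

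The \emph{upper nodes} of $\gK$ are the pairs $w=(F_w,X_w)$ such that $F_w\subseteq\omega$ is finite, $X_w\subseteq[\omega]^m$ contains every $m$-set meeting $F_w$, and $X_w$ is generic on $\omega\setminus F_w$. They are ordered by inclusion in both coordinates. There are three more nodes $r,u_1,u_2$, for which we put $F_w=\emptyset$. Let $X_r=\emptyset$, let $X_{u_1}$ be generic on $\omega$, and let $X_{u_2}$ be its complement. The node $r$ is least, $u_1$ and $u_2$ are incomparable, and $u_i$ is below an upper node $w$ if $X_{u_i}\subseteq X_w$.

The domain is $\omega$. At a node $w$, let $P(\vec a)$ hold if $\vec a$ has a repeated entry or its set of entries is in $X_w$. Let $p$ hold at $u_1$ and the upper nodes, and let $q$ hold at $u_2$ and the upper nodes. No node forces $\forall\vec x\,P(\vec x)$, and every tuple satisfies $P$ at $u_1$ or at $u_2$. It follows that $r$ refutes $\delta_m$.

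The upper nodes form an upset on which the permutations of $\omega$ act by automorphisms of the model. Suppose that $(F,X)$ and $(F,X')$ are upper nodes such that $X$ and $X'$ agree on $[C]^m$, where $C$ is finite. By a back-and-forth argument on $\omega\setminus F$, some permutation fixing $F\cup C$ pointwise maps $X$ to $X'$. Hence
\begin{equation}\label{eq-symmetry}
(F,X)\text{ and }(F,X')\text{ force the same formulas with parameters in }C.
\end{equation}

Now let $\chi\in\Dir$ have fewer than $m$ variables. Consider an instance $\chi^*$ in which each $Q(\vec y)$ is replaced by $\theta_Q(\vec y,\vec z)$, fix values $\vec c$ for the additional free variables $\vec z$, and let $C_0$ be the set of these values. Define $w\preceq w'$ if $w\leq w'$, or if $w'$ is an upper node, $F_w\subseteq F_{w'}$, and every member of $X_w$ which meets $C_0$ belongs to $X_{w'}$. This is a preorder extending $\leq$. It is directed, because $w\preceq w'$ for every upper node $w'$ with $F_w\cup C_0\subseteq F_{w'}$.

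We claim that if $w\preceq w'$ and $w$ forces a formula $\theta$ with fewer than $m$ parameters outside $C_0$, then $w'$ forces $\theta$. We may assume that $w\not\leq w'$, so $w\neq r$ and $w'$ is an upper node. Let $C$ consist of $C_0$ and the parameters of $\theta$, and let
\[X=X_w\cup\{s\in[\omega]^m\mid s\cap F_{w'}\neq\emptyset\}\cup(X_{w'}\cap[C]^m).\]
Then $(F_{w'},X)$ is an upper node above $w$, so it forces $\theta$. Every member of $[C]^m$ meets $C_0$, and therefore $X$ and $X_{w'}$ agree on $[C]^m$. The claim now follows from \eqref{eq-symmetry}.

Let $\gK'$ have the nodes and the domain of $\gK$, but with the preorder $\preceq$. Let $Q(\vec b)$ hold at $w$ in $\gK'$ if $\vec b$ has fewer than $m$ distinct entries and $w$ forces $\theta_Q(\vec b,\vec c)$ in $\gK$. By the claim, this is a Kripke model. For every subformula $\psi$ of $\chi$ and all values $\vec b$ of its free variables we have
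\[\gK',w\Vdash\psi(\vec b)\quad\text{if and only if}\quad\gK,w\Vdash\psi^*(\vec b,\vec c).\]
This is proved by induction on $\psi$. Since the domain is constant, all clauses except the one for implication can be evaluated at $w$ alone. For implication, the direction from left to right holds because $\preceq$ extends $\leq$, and the converse follows from the claim applied to $\psi^*(\vec b,\vec c)$.

After identifying equivalent nodes, $\gK'$ is a directed model with constant domain. So it forces $\chi$, and therefore $\gK$ forces $\chi^*(\vec c)$.
\end{proof}

This completes the proof of Theorem \ref{thm-B}. Table \ref{table} collects the logics we have determined. Two cases which our methods do not cover are the following.

\begin{question}
Is there a factor with theory $\IQC$ over the ideal of the $\Delta^0_2$ functions?
\end{question}

\begin{question}
If the continuum hypothesis fails, what is the theory of the Muchnik hyperdoctrine with a universe of size $\aleph_1$?
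\end{question}

\begin{table}[ht]
\small
\begin{tabular}{llcll}
\toprule
Problems & Universe & Existence problems & Theory & Result\\
\midrule
Medvedev, arithmetical, factor & $\omega$ & yes & $\IQC$ & \ref{thm-iqc}\\
Muchnik, non-low factor & $\omega$ & yes & $\IQC$ & \ref{prop-low}\\
Muchnik, non-low factor & $\omega$ & no & $\CDom$ & \ref{prop-low}\\
Muchnik & $\omega^\omega$ & yes & $\WEM$ & \ref{cor-logics}\\
Muchnik & $\omega^\omega$ & no & $\CDom+\WEM+(N)$ & \ref{cor-logics}, \ref{thm-rule}\\
Muchnik & $\omega$ & no & $\CDom+\WEM+\DNS$ & \ref{cor-logics}\\
\bottomrule
\end{tabular}
\caption{First-order logics of mass problems, axiomatised over $\IQC$.}
\label{table}
\end{table}

\begin{thebibliography}{99}

\bibitem{basu-simpson} S.~S. Basu and S.~G. Simpson, \emph{Mass problems and intuitionistic higher-order logic}, Computability \textbf{5} (2016), 29--47.

\bibitem{corsi-ghilardi} G. Corsi and S. Ghilardi, \emph{Directed frames}, Arch. Math. Logic \textbf{29} (1989), 53--67.

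\bibitem{cresswell} M.~J. Cresswell, \emph{Incompleteness and the Barcan formula}, J. Philos. Logic \textbf{24} (1995), 379--403.

\bibitem{gabbay} D.~M. Gabbay, \emph{An irreflexivity lemma with applications to axiomatizations of conditions on tense frames}, Aspects of Philosophical Logic, Reidel, 1981, pp.~67--89.

\bibitem{gssss} H. Ganchev, P. Shafer, T.~A. Slaman, A. Sorbi and M.~I. Soskova, \emph{Intuitionism and computing with partial information}, arXiv:2605.20841, 2026.

\bibitem{ghilardi} S. Ghilardi, \emph{Presheaf semantics and independence results for some non-classical first-order logics}, Arch. Math. Logic \textbf{29} (1989), 125--136.

\bibitem{gornemann} S. G\"ornemann, \emph{A logic stronger than intuitionism}, J. Symbolic Logic \textbf{36} (1971), 249--261.

\bibitem{hinman} P.~G. Hinman, \emph{A survey of Mu\v{c}nik and Medvedev degrees}, Bull. Symbolic Logic \textbf{18} (2012), 161--229.

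\bibitem{kolmogorov} A. Kolmogorov, \emph{Zur Deutung der intuitionistischen Logik}, Math. Z. \textbf{35} (1932), 58--65.

\bibitem{kuyper-muchnik} R. Kuyper, \emph{Natural factors of the Muchnik lattice capturing IPC}, Ann. Pure Appl. Logic \textbf{164} (2013), 1025--1036.

\bibitem{kuyper-medvedev} R. Kuyper, \emph{Natural factors of the Medvedev lattice capturing IPC}, Arch. Math. Logic \textbf{53} (2014), 865--879.

\bibitem{kuyper} R. Kuyper, \emph{First-order logic in the Medvedev lattice}, Studia Logica \textbf{103} (2015), 1185--1224; arXiv:1408.5311.

\bibitem{lauchli} H. L\"auchli, \emph{An abstract notion of realizability for which intuitionistic predicate calculus is complete}, Intuitionism and Proof Theory, North-Holland, 1970, pp.~227--234.

\bibitem{medvedev} Yu.~T. Medvedev, \emph{Degrees of difficulty of the mass problems}, Dokl. Akad. Nauk SSSR \textbf{104} (1955), 501--504.

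\bibitem{muchnik} A.~A. Muchnik, \emph{On strong and weak reducibility of algorithmic problems}, Sibirsk. Mat. Zh. \textbf{4} (1963), 1328--1341.

\bibitem{odifreddi} P. Odifreddi, \emph{Classical Recursion Theory}, North-Holland, 1989.

\bibitem{plisko} V.~E. Plisko, \emph{The nonarithmeticity of the class of realizable predicate formulas}, Math. USSR Izv. \textbf{11} (1977), 453--471.

\bibitem{shehtman-skvortsov} V.~B. Shehtman and D.~P. Skvortsov, \emph{Semantics of non-classical first order predicate logics}, Mathematical Logic (P.~Petkov, ed.), Plenum, 1990, pp.~105--116.

\bibitem{skvortsova} E.~Z. Skvortsova, \emph{A faithful interpretation of the intuitionistic propositional calculus by means of an initial segment of the Medvedev lattice}, Sibirsk. Mat. Zh. \textbf{29} (1988), 171--178.

\bibitem{sorbi-terwijn} A. Sorbi and S.~A. Terwijn, \emph{Intuitionistic logic and Muchnik degrees}, Algebra Universalis \textbf{67} (2012), 175--188.

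\bibitem{takeuti-titani} G. Takeuti and S. Titani, \emph{Intuitionistic fuzzy logic and intuitionistic fuzzy set theory}, J. Symbolic Logic \textbf{49} (1984), 851--866.

\bibitem{tvd} A.~S. Troelstra and D. van Dalen, \emph{Constructivism in Mathematics}, vol.~1, North-Holland, 1988.

\end{thebibliography}

\end{document}
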